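# Stability of inviscid resistive MHD near a Diophantine field: the energy identity used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhai's stability theorem for the two-dimensional incompressible MHD equations with only magnetic diffusion. We apply the basic energy identity to the perturbation $U$ in $L^2$ and to $LU$ in $H^{-2}$, where $L$ is the linearised operator. The sum of the two identities has a single error term, which is absorbed in one line. The proof also needs less regularity than the earlier ones.

## 1. Introduction

Let $n\in\mathbb R^2$ satisfy, for some $c_0>0$ and $r\ge 1$,

$$|n\cdot k|\ge c_0|k|^{-r}\qquad\text{for all }k\in\mathbb Z^2\setminus\{0\}.\tag{1}$$

Write $\partial_n=n\cdot\nabla$. A perturbation $U=(u,b)$ of the steady state with zero velocity and magnetic field $n$ solves, on $\mathbb T^2$,

$$
\begin{aligned}
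\partial_tu+u\cdot\nabla u+\nabla p&=\partial_nb+b\cdot\nabla b,\\
\partial_tb-\Delta b+u\cdot\nabla b&=\partial_nu+b\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}b&=0 .
\end{aligned}\tag{2}
$$

The initial data $U_0=(u_0,b_0)$ are always divergence free and of mean zero.

### Known results

Chen, Zhang and Zhou [2] introduced the Diophantine condition into this problem. They proved stability in $H^N(\mathbb T^3)$ for $N\ge 4r+7$. The two-dimensional theorem is the following.

**Theorem Z** (Zhai [8]). *Let $r>1$, $\alpha,\beta>0$ and $N\ge(2\beta+3)r+\alpha+2\beta+5$. If $\|U_0\|_{H^N}$ is small enough, then (2) has a global solution $U\in C([0,\infty);H^N)$, and*

$$\|U(t)\|_{H^\gamma}\le C(1+t)^{-\frac{(N-\gamma)(\beta+1)}{N-r-\alpha-3}},\qquad r+\alpha+3\le\gamma\le N .$$

Zhai's proof uses an energy at the intermediate level $H^{r+\alpha+3}$, multiplied by a large constant and corrected by cross terms between $b$ and $\partial_nu$. Differentiating it produces ten terms that are estimated separately.

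The best later results that I know hold on $\mathbb T^d$ for $r>d-1$. Both give the decay rate $(1+t)^{-(N-\gamma)/(2r+2)}$.

* Xie, Jiu and Liu [7] treat $N>3r+3$ and $r+1\le\gamma\le N$. They use a corrected energy at the level $H^{r+1}$, and a differential inequality with a time-dependent coefficient and a forcing term.
* Bie, Fang and Zhou [1] treat integers $N>2r+4+d/2$ and $0\le\gamma\le N$. They use the spectral decomposition of the linearised system, kernel bounds in several frequency regions, and Duhamel's formula.

### What is new

**Theorem 1.** *Assume (1), and let $N>2r+4$ be real. There are $\varepsilon,C>0$, depending only on $n,c_0,r,N$, with the following property. If $\|U_0\|_{H^N}\le\varepsilon$, then (2) has a unique solution $U\in C([0,\infty);H^N(\mathbb T^2))$, and*

$$\|U(t)\|_{H^\gamma}\le C\|U_0\|_{H^N}\,(1+t)^{-\frac{N-\gamma}{2(r+1)}}\qquad(t\ge0,\ 0\le\gamma\le N).$$

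**Theorem 1 contains Theorem Z.** The hypothesis of Theorem Z can be written as $N-r-\alpha-3\ge2(\beta+1)(r+1)$. It therefore gives $N>2r+4$ and

$$\frac{\beta+1}{N-r-\alpha-3}\le\frac1{2(r+1)} .$$

The main contribution is the proof. Write (2) as $\partial_tU=LU+Q(U)$. Since $LU$ solves the same linear equation as $U$, with a different source, one energy identity applies to both. We use

$$E=\|U\|_{L^2}^2+\|LU\|_{H^{-2}}^2 .$$

This choice removes most of the earlier work.

* $E$ is a sum of squares, and so is its linear dissipation. There is no separate cross-term lemma, no large constant to choose, and no linear error term.
* $E$ lives at the level of $L^2$, where the nonlinearity cancels exactly in the first square. There is no energy estimate at an intermediate level. The decay argument needs no commutator or Moser estimate, only the embedding $H^1\subset L^4$.
* The linearised system is never solved, so there are no eigenvalues, kernels or frequency regions.

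Section 3 contains the whole stability argument. Section 4 proves the routine facts that are usually quoted, namely the top-order commutator bound and the construction of the solution. Section 5 is not needed for Theorem 1. It lowers the threshold to $N>2r+3$ in every dimension.

### Borrowed ideas

The outer scheme is that of [2, 8]: a low norm decays by interpolation against a bounded high norm, and this decay keeps the high norm bounded. It is a form of the two-tier energy method of Guo and Tice [3].

Using $LU$ is a variant of the classical device of estimating $\partial_tU$. In a free-boundary problem, Wang and Xin [6] combine estimates on time derivatives with the induction equation to recover dissipation of the velocity. Expanding $\|LU\|_{H^{-2}}^2$ would reveal a low-order relative of the cross terms in [2, 7, 8], but we never need to expand it.

## 2. Notation and standard facts

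We take $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ with normalised measure. Another period changes only the constants. The system preserves means, and all fields below are real with mean zero. For $s\in\mathbb R$ put

$$\|f\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2,\qquad [f]=\sum_{k\neq0}|k|\,|\hat f(k)| ,$$

and let $\langle\cdot,\cdot\rangle_s$ be the inner product of $\|\cdot\|_s$. The norm $\|\cdot\|_s$ is equivalent to the $H^s$ norm and increases with $s$. By Cauchy–Schwarz, $[f]\le C_s\|f\|_s$ for $s>2$. By *interpolation* we mean Hölder's inequality in the form

$$\|f\|_{\theta s+(1-\theta)s'}\le\|f\|_s^\theta\,\|f\|_{s'}^{1-\theta},\qquad 0\le\theta\le1 .$$

For a divergence-free pair $U=(u,b)$ and any pair $V=(v,h)$, define

$$LV=(\partial_nh,\ \partial_nv+\Delta h),\qquad B(U,V)=(b\cdot\nabla h-u\cdot\nabla v,\ \ b\cdot\nabla v-u\cdot\nabla h).$$

Let $P$ be the Leray projection, acting on each member of a pair, and put $Q(U)=PB(U,U)$. The second member of $B(U,U)$ is already divergence free, so (2) reads

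$$\partial_tU=LU+Q(U).\tag{3}$$

Since $\partial_n$ is skew-adjoint and $L$ has order two,

$$\langle LV,V\rangle_s=-\|h\|_{s+1}^2,\qquad\|LV\|_{s-2}\le C\|V\|_s.\tag{4}$$

We use three standard properties of $Q$, for smooth $U$:

$$\langle Q(U),U\rangle_0=0,\qquad \|Q(U)\|_{-1}\le C\|U\|_1^2,\qquad |\langle Q(U),U\rangle_N|\le C[U]\,\|U\|_N^2.\tag{5}$$

The first follows from

$$\langle B(U,V),V\rangle_0=\int\Big(b\cdot\nabla(v\cdot h)-\tfrac12u\cdot\nabla|V|^2\Big)=0.\tag{6}$$

For the second, $B(U,U)$ is the divergence of a quadratic expression in $U$. Hence $\|Q(U)\|_{-1}\le C\|U\|_{L^4}^2\le C\|U\|_1^2$. The third is the usual commutator bound, proved in Section 4.

Throughout, $\sigma=r+1$, so the hypothesis of Theorem 1 is $N>2\sigma+2$. The positive constants $c,C$ depend only on $n,c_0,r,N$.

## 3. The stability estimate

**Proposition 2.** *There is $\delta_0>0$, depending only on $n,c_0,r,N$, with the following property. Let $0<\delta\le\delta_0$, and let $U$ be a smooth solution of (3) with $\|U(t)\|_N\le\delta$ on $[0,T]$. Then on $[0,T]$*

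$$\|U(t)\|_\gamma\le C\delta\,(1+t)^{-\frac{N-\gamma}{2\sigma}}\qquad(0\le\gamma\le N),\tag{7}$$

*and $\|U(t)\|_N\le\frac32\|U(0)\|_N$.*

**Proof.** *Step 1: the energy identity, twice.* Put

$$E=\|U\|_0^2+\|LU\|_{-2}^2,\qquad D=\|b\|_1^2+\|\partial_nu+\Delta b\|_{-1}^2 .$$

By (4), $\|U\|_0^2\le E\le C\|U\|_0^2$. Applying $L$ to (3) gives $\partial_t(LU)=L(LU)+LQ(U)$. Use the identity in (4) once with $V=U$, $s=0$, and once with $V=LU$, $s=-2$. Since $\langle Q(U),U\rangle_0=0$, we get

$$\tfrac12E'+D=\langle LU,LQ(U)\rangle_{-2}.\tag{8}$$

We have $\|\Delta b\|_{-1}=\|b\|_1$ and $\|\partial_nb\|_{-1}\le|n|\,\|b\|_1$. So the triangle inequality and (1) give

$$\|LU\|_{-1}\le C\sqrt D,\qquad c_0\|U\|_{-\sigma}\le\|\partial_nU\|_{-1}\le C\sqrt D.\tag{9}$$

By (4), (5), (9) and interpolation, the right side of (8) is at most

$$\|LU\|_{-1}\|LQ(U)\|_{-3}\le C\sqrt D\,\|U\|_1^2\le C\sqrt D\,\|U\|_{-\sigma}\|U\|_{\sigma+2}\le C\delta D .$$

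If $\delta_0$ is small, it follows that

$$E'+D\le0.\tag{10}$$

*Step 2: decay.* Let $y=E/\delta^2$, so that $y(0)\le C$. Interpolation between $H^{-\sigma}$ and $H^N$, together with (9), gives

$$y\le C\delta^{-2}\|U\|_0^2\le C\,(D/\delta^2)^{\frac N{N+\sigma}} .$$

Thus (10) yields $y'\le-c\,y^{1+\sigma/N}$, and hence

$$E(t)\le C\delta^2(1+t)^{-N/\sigma}.\tag{11}$$

Now (7) follows from $\|U\|_\gamma\le\|U\|_0^{1-\gamma/N}\|U\|_N^{\gamma/N}$.

*Step 3: the top norm.* Fix $s$ with $2<s<N-2\sigma$. For $\gamma=s$ the rate in (7) is integrable, so

$$\int_0^T[U]\,dt\le C\int_0^T\|U\|_s\,dt\le C\delta.\tag{12}$$

By (4) and (5), $\frac d{dt}\|U\|_N^2\le C[U]\,\|U\|_N^2$. Gronwall's inequality gives $\|U(t)\|_N\le e^{C\delta}\|U(0)\|_N$. Finally, $e^{C\delta}\le\frac32$ if $\delta_0$ is small. ∎

## 4. The routine part of Theorem 1

### The commutator bound

This is an elementary Fourier version of the Kato–Ponce estimate [4]. For $0<R\le\infty$, let $M$ be the Fourier multiplier with symbol $m(k)=\min(|k|^N,R)$. We claim that, uniformly in $R$,

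$$|\langle MQ(U),MU\rangle_0|\le C[U]\,\|U\|_N^2.\tag{13}$$

Here $U\in H^N$ is divergence free, and smooth if $R=\infty$. The case $R=\infty$ is the third property in (5).

By (6), the left side of (13) equals $|\langle F,MU\rangle_0|$, where $F=MB(U,U)-B(U,MU)$. If $k=j+l$, the mean value theorem gives

$$|m(k)-m(l)|\le\big||k|^N-|l|^N\big|\le C|j|\,\big(|j|^{N-1}+|l|^{N-1}\big).$$

Therefore

$$|\hat F(k)|\le C\sum_{j+l=k}\big(|j|^N|l|+|j|\,|l|^N\big)|\hat U(j)|\,|\hat U(l)| .$$

Young's inequality $\ell^1*\ell^2\subset\ell^2$ gives $\|F\|_0\le C[U]\,\|U\|_N$. This proves (13).

### Existence and decay

We may assume $U_0\neq0$. Put $\delta=2\|U_0\|_N$, and take $\varepsilon$ so small that $\delta\le\delta_0$. Let $\Pi_J$ be the projection onto the frequencies $|k|\le J$. Consider the finite-dimensional ODE

$$\partial_tU^J=LU^J+\Pi_JQ(U^J),\qquad U^J(0)=\Pi_JU_0 .$$

On the range of $\Pi_J$, the map $\Pi_JQ$ satisfies (5) with the same constants. Nothing else about $Q$ was used in Proposition 2, so the proposition applies to $U^J$.

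If $\|U^J\|_N$ reached $\delta$ at a first time $T$, the proposition would give $\|U^J(T)\|_N\le\frac34\delta$, a contradiction. So $U^J$ is global and satisfies (7), uniformly in $J$.

By (4) and (5), $\partial_tU^J$ is uniformly bounded in $H^{-1}$. By Arzelà–Ascoli and interpolation, a subsequence converges in $C([0,T];H^s)$ for all $T<\infty$ and $s<N$. The limit $U$ lies in $C^1([0,\infty);L^2)$ and solves (3) with data $U_0$. By Fatou's lemma it satisfies (7), which is the estimate of Theorem 1. In particular, it is bounded and weakly continuous in $H^N$.

### Continuity in $H^N$

For $R<\infty$, equations (3), (4) and (13) show that

$$t\mapsto\|MU(t)\|_0^2+2\int_0^t\|Mb\|_1^2\,d\tau$$

is Lipschitz with constant $C\delta^3$. Its value at $t=0$ is at most $\|U_0\|_N^2$. Let $R\to\infty$. By monotone convergence, $\|U(t)\|_N^2+2\int_0^t\|b\|_{N+1}^2\,d\tau$ is finite and Lipschitz. So $\|U(t)\|_N$ is continuous. Together with weak continuity, this gives $U\in C([0,\infty);H^N)$.

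### Uniqueness

Let $W=U-\tilde U$ be the difference of two solutions with the same data. We have $B(U,U)-B(\tilde U,\tilde U)=B(W,U)+B(\tilde U,W)$. So (4) and (6) give

$$\tfrac d{dt}\|W\|_0^2\le C\|\nabla U\|_{L^\infty}\|W\|_0^2,$$

and $W=0$. This completes the proof of Theorem 1, and hence of Theorem Z. ∎

## 5. Supplement: the threshold $2r+3$ in every dimension

**Theorem 3.** *Let $d\ge2$ and $r\ge d-1$, and let $n\in\mathbb R^d$ satisfy (1) on $\mathbb Z^d\setminus\{0\}$. Then the conclusion of Theorem 1 holds on $\mathbb T^d$ for every real $N>2r+3$, with constants that may also depend on $d$.*

**Proof.** Now $\sigma\ge d$ and $N>2\sigma+1$. In Step 1, use

$$\|Q(U)\|_{-1}\le C\|U\|_{L^4}^2\le C\|U\|_{d/2}^2\le C\|U\|_{-\sigma}\|U\|_{\sigma+d},$$

and note that $\sigma+d<N$. Step 2 and Section 4 go through as before, since $[U]\le C\|U\|_N$. It remains to replace (12) by another proof that $\int_0^T[U]\,dt\le C\delta$.

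Since $N>2\sigma+1>\sigma+2$, we can choose $\theta$ with

$$\max\Big(\frac12,\frac{2\sigma}{N+\sigma}\Big)<\theta<\frac{N-1}{N+\sigma}.$$

We use Rüssmann's observation [5] that small divisors are sparse. Apply (1) to differences of lattice points. It shows that the numbers $n\cdot k$ with $|k|\le K$, which include $0$, are at least $c_0(2K)^{-r}$ apart. As $2\theta>1$,

$$\sum_{0<|k|\le K}|n\cdot k|^{-2\theta}\le2\sum_{j\ge1}\big(jc_0(2K)^{-r}\big)^{-2\theta}\le CK^{2\theta r}.$$

Put $w(k)=|k|^{1+\theta-N(1-\theta)}|n\cdot k|^{-\theta}$. The sum of $w(k)^2$ over $K/2<|k|\le K$ is then at most $CK^{2(\theta(N+\sigma)-(N-1))}$. This exponent is negative, so summing over dyadic $K$ gives $w\in\ell^2$.

We have the identity

$$|k|\,|\hat U(k)|=w(k)\,\Big(\frac{|n\cdot k|}{|k|}|\hat U(k)|\Big)^{\theta}\Big(|k|^N|\hat U(k)|\Big)^{1-\theta}.$$

Hölder's inequality with exponents $2$, $2/\theta$, $2/(1-\theta)$, followed by (9), gives

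$$[U]\le C\|\partial_nU\|_{-1}^\theta\|U\|_N^{1-\theta}\le C\delta\,(D/\delta^2)^{\theta/2}.$$

For $j\ge0$ let $I_j=\{t\in[0,T]:2^j\le1+t<2^{j+1}\}$. By (10) and (11), $\int_{I_j}D\,dt\le C\delta^22^{-jN/\sigma}$. Hölder's inequality in time now gives

$$\int_{I_j}[U]\,dt\le C\delta\,2^{j(1-\theta/2)}\,2^{-jN\theta/(2\sigma)}=C\delta\,2^{\,j\left(1-\frac{\theta(N+\sigma)}{2\sigma}\right)} .$$

By the choice of $\theta$, these bounds sum to at most $C\delta$. ∎
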